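\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{\vspace{-0.7cm}The sharp constant for $a$-union-free subfamilies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is \emph{$a$-union-free} if none of its members is the union of $a$ other distinct members. Let $g(m,a)$ be the largest integer such that every family of $m$ sets has an $a$-union-free subfamily of that size. For $m$ large in terms of $a$, the ratio $g(m,a)/(a^{1/4}\sqrt m)$ is at least $1/3$ by a theorem of Fox, Lee and Sudakov, and at most $\sqrt8+o(1)$ by a construction of Bar\'at, F\"uredi, Kantor, Kim and Patk\'os, who asked for its limit. We improve both bounds and show that the correct constant for large $a$ is $8^{1/4}$. More precisely,
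$$g(m,a)=\big((8a)^{1/4}+o(1)\big)\sqrt m+O(a),$$
where the $o(1)$ term tends to zero as $a\to\infty$, uniformly in $m$. We also improve the lower bound for every fixed $a\ge3$, and find the order of magnitude of $g(m,a)-a+1$ for all $m>a$.
\end{abstract}

\section{Introduction}

Erd\H{o}s \cite{Er65} showed in 1965 that among any $n$ nonzero integers one can find $n/3$ which contain no solution of $x+y=z$. This settled the order of magnitude of the largest guaranteed sum-free subset. The constant took almost fifty more years: Eberhard, Green and Manners \cite{EGM} proved that $1/3$ cannot be improved.

Moser raised the corresponding question for sets, with unions in place of sums. For an integer $a\ge2$, call a family \emph{$a$-union-free} if it has no distinct members $X_1,\ldots,X_{a+1}$ with $X_1\cup\cdots\cup X_a=X_{a+1}$. Let $g(m,a)$ be the largest integer such that every family of $m$ sets has an $a$-union-free subfamily of that size. Moser's problem is the case $a=2$. After work of Erd\H{o}s and Koml\'os \cite{ErKo}, Kleitman \cite{Kl73}, and Erd\H{o}s and Shelah \cite{ErSh}, it was solved by Fox, Lee and Sudakov \cite{FLS}, who proved that $g(m,2)=\lfloor\sqrt{4m+1}\rfloor-1$.

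For larger $a$ only the order of magnitude has been found. Kleitman's argument gives $g(m,a)>\sqrt{2m}-1$ for every $a$, and the best general bounds we are aware of are
$$\max\{a,\ a^{1/4}\sqrt m/3\}\le g(m,a)\le\sqrt8\,a^{1/4}\sqrt m+O(a)\qquad(m\ge a).$$
The lower bound is from \cite{FLS}. The upper bound is due to Bar\'at, F\"uredi, Kantor, Kim and Patk\'os \cite{BFKKP}, who posed the following problem. The asymptotics for $a\ge3$ are also raised in the concluding remarks of \cite{FLS}.

\begin{problem}\label{prob}
For a given $a$, determine $\lim_{m\to\infty}\frac{g(m,a)}{a^{1/4}\sqrt m}$.
\end{problem}

We solve this problem asymptotically in $a$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $m\ge a\ge2$,
$$\big((8a)^{1/4}-Ca^{-1/12}\log a\big)\sqrt m\ \le\ g(m,a)\ \le\ (8a)^{1/4}\sqrt m+4a.$$
\end{thm}

Thus the upper and lower limits in Problem \ref{prob} both tend to $8^{1/4}=1.68\ldots$ as $a$ grows. Moreover, $g(m,a)\sim(8a)^{1/4}\sqrt m$ whenever $a\to\infty$ and $m/a^{3/2}\to\infty$.

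Theorem \ref{thm:main} says little when $a$ is small or when $m$ is below $a^{3/2}$, and our other two results concern these cases. Throughout the paper, let $r$ be the largest integer with $\binom{r+1}2\le a$, and put
$$\kappa=\frac a{r+1}+\frac r2.$$
Then $r\le\kappa<r+1$ and $2a-\kappa(\kappa+1)=(\kappa-r)(r+1-\kappa)\ge0$. In particular $\sqrt{2\kappa}<(8a)^{1/4}$.

\begin{thm}\label{thm:fixed}
For every $a\ge3$,
$$\sqrt{\frac{2r^2}{2r-1}}\le\liminf_{m\to\infty}\frac{g(m,a)}{\sqrt m}\le\limsup_{m\to\infty}\frac{g(m,a)}{\sqrt m}\le\sqrt{2\kappa}.$$
\end{thm}

For every $a\ge3$ this lower bound exceeds the earlier values $\sqrt2$ and $a^{1/4}/3$, and it is within a factor $3/2$ of the upper bound.

\begin{thm}\label{thm:range}
For all $m>a\ge2$ we have, with absolute implied constants,
$$g(m,a)-a+1=\Theta\Big(\min\big\{(m-a)^{2/3},\ a^{1/4}(m-a)^{1/2}\big\}\Big).$$
\end{thm}

Theorem \ref{thm:main} is proved in Section 2, and the other two theorems in Section 3. We regard a family as a poset under inclusion. By Mirsky's theorem \cite{Mi}, its size is at most the product of the sizes of a largest chain and a largest antichain. A member $X$ of a family $\cS$ is \emph{free} if it is not the union of one or more members of $\cS$ properly contained in $X$. All our $a$-union-free families come from the following observation.
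\begin{equation}\label{obs}
\text{If each $X\in\cS$ is free or contains at most $a$ members of $\cS$, then $\cS$ is $a$-union-free.}
\end{equation}
Here and below, $X$ counts as one of the members it contains. Following \cite{FLS}, we call $\cS$ \emph{$b$-degenerate} if each of its members contains at most $b$ members of $\cS$.

Fox, Lee and Sudakov find either a large $a$-degenerate subfamily or a large structure of free sets, which they call a ladder. We build on both notions. To reach the sharp constant we use them together, placing most of a ladder on top of a degenerate family.

\section{The problem of Bar\'at, F\"uredi, Kantor, Kim and Patk\'os}

In this section we prove Theorem \ref{thm:main}. We begin with the lower bound and give the matching construction at the end. Let $\cF$ be a family of $m\ge a$ sets whose largest $a$-union-free subfamily has size $\alpha$. Any $a$ sets form an $a$-union-free family, so $\alpha\ge a$.

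We use a slight generalization of the ladders of \cite{FLS}. A \emph{ladder} in $\cF$ consists of sets $U_0\subseteq U_1\subseteq\cdots\subseteq U_\ell$ with $\ell\ge0$, not necessarily in $\cF$, and nonempty antichains $\cA_1,\ldots,\cA_\ell\subseteq\cF$, called \emph{rungs}, such that
$$X\subseteq U_s\quad\text{and}\quad X\not\subseteq U_{s-1}\qquad\text{for all }X\in\cA_s.$$
Its \emph{members} are the sets in the rungs, its \emph{size} is $\sum_s|\cA_s|$, and its \emph{excess} is $\sum_s(|\cA_s|-1)$. It lies \emph{between} $Y$ and $Z$ if $Y\subseteq U_0$ and $U_\ell\subseteq Z$.

The members properly contained in a set $X\in\cA_s$ are all subsets of $U_{s-1}$. Hence every member of a ladder is free, and stays free if subsets of $U_0$ are added to the family. In particular, a ladder has size at most $\alpha$. If we delete some members, and drop each emptied rung $\cA_s$ together with $U_s$, we still have a ladder. A ladder between $X$ and $Y$ followed by one between $Y$ and $Z$ gives a ladder between $X$ and $Z$.

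A \emph{staircase} is a sequence of sets $Y_0,\ldots,Y_\ell$ in which none of $Y_1,\ldots,Y_\ell$ is contained in the union of its predecessors. Taking $U_s=Y_0\cup\cdots\cup Y_s$ and $\cA_s=\{Y_s\}$ turns it into a ladder of size $\ell$ and excess $0$.

The first lemma refines Kleitman's bound. Wide rungs will cost us something later, and the lemma shows that they come with a gain in size.

\begin{lem}\label{lem:ladder}
Let $k\ge4$ be an integer, and let $\cQ$ be a family of at least $(k+2)^2/2$ subsets of a set $Z$. Then for some $Y\in\cQ$ there is a ladder in $\cQ$ between $Y$ and $Z$ whose size $N$ and excess $e$ satisfy $k+\frac{e^2}{4k}\le N\le2k$.
\end{lem}
\begin{proof}
Let $Y=U_0\subsetneq\cdots\subsetneq U_{h-1}$ be a longest chain in $\cQ$. If $U_{h-1}$ contains every member of $\cQ$, put $\ell=h-1$. Otherwise put $\ell=h$ and $U_h=Z$. For $1\le s\le\ell$, let $\cQ_s$ be the nonempty family of members of $\cQ$ contained in $U_s$ but not in $U_{s-1}$, and let $\cA_s$ be a largest antichain in $\cQ_s$. This defines a ladder, of size $N=\ell+e$.

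A chain in $\cQ_s$ has at most $s+1$ members. This is clear for $s=h$, and for $s<h$ it holds because the chain can be extended by $U_{s+1},\ldots,U_{h-1}$. The only member of $\cQ$ contained in $U_0$ is $Y$. Therefore
$$|\cQ|\le1+\sum_{s=1}^\ell(s+1)|\cA_s|\le\binom{\ell+2}2+(\ell+1)e,$$
and so
$$(k+2)^2\le2|\cQ|\le(\ell+2)(\ell+2+2e)=(N+2)^2-e^2.$$
That is, $(N-k)(N+k+4)\ge e^2$. If $N\le2k$, then $N+k+4\le4k$ and we are done. If $N>2k$, delete members until the size is $2k$. The new excess is at most $2k$, so the required inequalities hold.
\end{proof}

The next lemma bounds the size of a subfamily which is thinly spread with respect to two coordinates. A function $u$ on a family is \emph{monotone} if $X\subseteq Y$ implies $u(X)\le u(Y)$.

\begin{lem}\label{lem:thin}
Let $\cG\subseteq\cF$, and let $u:\cG\to\{1,\ldots,x\}$ and $v:\cG\to\{1,\ldots,y\}$ be monotone. If the pair $(u,v)$ takes each value at most $a$ times, then $|\cG|\le(x+y)\alpha$.
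\end{lem}
\begin{proof}
Two comparable sets with the same value of $u+v$ have the same value of $(u,v)$. So the values of $u+v$ split $\cG$ into fewer than $x+y$ families, each of which is $a$-degenerate.
\end{proof}

By increasing $C$, we may assume in the lower bound that $a$ is large. Set
$$p=\lceil a^{1/6}\rceil,\qquad k=\lfloor\sqrt{2a}\rfloor-p-3,\qquad b=\lceil(k+2)^2/2\rceil,\qquad t=\lfloor\sqrt{kp/8}\rfloor.$$
Then $t=\Theta(a^{1/3})$, and for large $a$ we have $k\ge4$, $p\le t$ and $4kt\le a$. Also
\begin{equation}\label{room}
b+(p+1)k\le(k+p+3)^2/2\le a.
\end{equation}

We cut $\cF$ into \emph{layers} $\cR_1,\cR_2,\ldots$, starting from the bottom. Put $\cF_j=\cF$ for all $j\le1$. For $j\ge1$, let $\cR_j$ consist of those $X\in\cF_j$ such that

\vspace{0.15cm}
{\bf (i)} $X$ contains at most $b$ members of $\cF_j$, and

\vspace{0.1cm}
{\bf (ii)} every staircase of members of $\cF_{j-p}$ properly contained in $X$ has at most $(p+1)k$ sets,
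\vspace{0.15cm}

\noindent
and put $\cF_{j+1}=\cF_j\setminus\cR_j$. Some layers may be empty. However, if $\cF_{j-p}=\cF_j$ then the minimal members of $\cF_j$ lie in $\cR_j$, so the layers eventually exhaust $\cF$. Let $\cR_q$ be the last nonempty layer. Both conditions pass from $X$ to its subsets, so the index of the layer is a monotone function on $\cF$.

Each layer is $a$-degenerate. We now show that there is a ladder which gains at least $k$ members per layer and whose members are not much lower than one would expect.

\begin{lem}\label{lem:spine}
There is a ladder in $\cF$ whose rungs split into consecutive segments $\cL_1,\ldots,\cL_{q-1}$ such that the members of $\cL_i$ belong to $\cF_{i-p}$, and the size $N_i$ and excess $e_i$ of $\cL_i$ satisfy $k+\frac{e_i^2}{4k}\le N_i\le2k$.
\end{lem}
\begin{proof}
We show by induction on $j$ that for every $Z\in\cF_{j+1}$ there is a ladder between $\emptyset$ and $Z$ with segments $\cL_1,\ldots,\cL_j$ of this kind. The lemma is the case $j=q-1$. For $j\le0$ take a ladder with no rungs. If $j\ge1$, then $Z\in\cF_j\setminus\cR_j$, so $Z$ violates (i) or (ii).

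Suppose that $Z$ violates (i). Lemma \ref{lem:ladder}, applied to the members of $\cF_j$ contained in $Z$, gives a set $Y\in\cF_j$ and a suitable segment $\cL_j$ between $Y$ and $Z$. The induction hypothesis for $Y$ supplies the earlier segments.

Suppose that $Z$ violates (ii). Then $\cF_{j-p}$ contains a staircase $Y_0,\ldots,Y_{(p+1)k}$ of subsets of $Z$. Its ladder lies between $Y_0$ and $Z$. Split this ladder into segments $\cL_{j-p},\ldots,\cL_j$ of size $k$ and excess $0$, and discard those of index at most $0$. Their members lie in $\cF_{j-p}$, which is contained in $\cF_{i-p}$ for $i\le j$. The induction hypothesis for $Y_0\in\cF_{j-p}$ supplies the segments of index less than $j-p$.
\end{proof}

Fix such a ladder, with sets $U_0,\ldots,U_\ell$ and rungs $\cA_1,\ldots,\cA_\ell$. Its size is at least $k(q-1)$, and $\alpha\ge k$, so
\begin{equation}\label{qbound}
q\le2\alpha/k.
\end{equation}
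The \emph{column} of $X\in\cF$ is the least $s$ with $X\subseteq U_s$, or $\ell+1$ if there is none. This is a monotone function, and $\cA_s$ lies in column $s$. Sets from distinct columns, listed in increasing order of column, form a staircase. We say that column $s$ belongs to $\cL_i$ if $\cA_s$ is a rung of $\cL_i$.

For $1\le s\le\ell$ and $1\le j\le q$, the \emph{cell} $\cC(s,j)$ consists of the members of $\cR_j$ in column $s$. The cell is \emph{relevant} if column $s$ belongs to a segment $\cL_i$ with $i>j+p$. In that case all members of $\cA_s$ lie in layers above $\cR_j$. A relevant cell is \emph{isolated} if it is nonempty and column $s$ meets no layer $\cR_{j'}$ with $j-p\le j'<j$. Let $E_1$ be the number of isolated cells, and put
$$E_2=\sum_{\cC(s,j)\text{ relevant}}\min\big\{|\cA_s|-1,\ |\cC(s,j)|\big\},\qquad w_i=\max\{i-p-1,0\}.$$

We would like to add to $\cR_j$ all the rungs above it. The obstacle is that a member of $\cA_s$ need not stay free when $\cC(s,j)$ is nonempty. The following lemma shows that the total loss is at most $E_1+E_2$.

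\begin{lem}\label{lem:combine}
We have $m+\sum_{i=1}^{q-1}w_iN_i\le q\alpha+E_1+E_2$.
\end{lem}
\begin{proof}
Fix $j$. We form a family $\cS$ from $\cR_j$ by doing the following for each relevant cell $\cC(s,j)$.

\vspace{0.15cm}
{\bf (a)} If $|\cC(s,j)|<|\cA_s|$, remove $\cC(s,j)$ and insert $\cA_s$.

\vspace{0.1cm}
{\bf (b)} If $|\cC(s,j)|\ge|\cA_s|$ and the cell is not isolated, insert one set of column $s$ from a layer $\cR_{j'}$ with $j-p\le j'<j$.
\vspace{0.15cm}

\noindent
In the remaining case we do nothing. In all three cases the size of the family grows by at least $|\cA_s|-\min\{|\cA_s|-1,|\cC(s,j)|\}$, minus one if the cell is isolated.

We claim that $\cS$ is $a$-union-free. An inserted set $X$ in column $s$ contains no other member of $\cS$ from that column. In case (a) this is because $\cA_s$ is an antichain, and in case (b) because the other members lie in a higher layer. So the members of $\cS$ properly contained in $X$ are subsets of $U_{s-1}$, and $X$ is free.

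Now let $X\in\cS\cap\cR_j$. By (i), it contains at most $b$ members of $\cR_j$. It contains no set inserted in (a), as these lie in higher layers. The sets inserted in (b) belong to $\cF_{j-p}$, differ from $X$, and lie in distinct columns. By (ii), at most $(p+1)k$ of them are contained in $X$. By \eqref{room}, $X$ contains at most $a$ members of $\cS$. The claim follows from \eqref{obs}.

Hence $|\cS|\le\alpha$. Sum this inequality over $j=1,\ldots,q$. The layers have $m$ sets in total, and each column belonging to $\cL_i$ has exactly $w_i$ relevant cells. This gives the lemma.
\end{proof}

Both kinds of loss can be charged to thinly spread subfamilies, to which Lemma \ref{lem:thin} applies.

\begin{lem}\label{lem:loss}
We have $E_1+E_2\le\big(\frac{3q}t+4+\frac{2t}a\sum_ie_i\big)\alpha$.
\end{lem}
\begin{proof}
For $X\in\cR_j$ put $v(X)=\lceil j/t\rceil\le q/t+1$.

Choose one set from each isolated cell. For a chosen set $X$ whose column belongs to $\cL_i$, put $u(X)=\lceil i/t\rceil\le q/t+1$. A value of $u$ accounts for at most $2kt$ columns. Two isolated cells of one column are more than $p$ layers apart, so a column has at most $\lceil t/p\rceil\le2t/p$ chosen sets with a given value of $v$. Thus $(u,v)$ takes each value at most $4kt^2/p\le k^2/2\le a$ times. By Lemma \ref{lem:thin}, $E_1\le(2q/t+2)\alpha$.

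Next choose $\min\{|\cA_s|-1,|\cC(s,j)|\}$ sets from each relevant cell. In a given layer, at most $e_i$ of these sets have columns belonging to $\cL_i$. Split the segments greedily into consecutive groups, each of total excess at most $a/t$. Since $e_i\le2k\le a/(2t)$, every group but the last has total excess at least $a/(2t)$. So there are at most $1+\frac{2t}a\sum_ie_i$ groups. This time let $u(X)$ be the index of the group to which the column of $X$ belongs. Then $(u,v)$ takes each value at most $t\cdot a/t=a$ times, and Lemma \ref{lem:thin} gives $E_2\le(q/t+2+\frac{2t}a\sum_ie_i)\alpha$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Lemmas \ref{lem:spine}, \ref{lem:combine} and \ref{lem:loss} give
$$m\le\Big(q\alpha-k\sum_iw_i\Big)+\Big(\frac{3q}t+4\Big)\alpha+\sum_i\delta_i,\qquad\text{where}\quad\delta_i=\frac{2\alpha t}a\,e_i-\frac{w_i}{4k}\,e_i^2.$$
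We estimate the three terms in turn, using $\alpha\ge a$ throughout.

Let $y=\max\{q-p-2,0\}$. Then $\sum_iw_i=y(y+1)/2$, so the first term is at most
$$(p+2)\alpha+y\alpha-\frac{ky^2}2\le(p+2)\alpha+\frac{\alpha^2}{2k}=\frac{\alpha^2}{\sqrt{8a}}+O(\alpha^2a^{-5/6}).$$
By \eqref{qbound}, the second term is also $O(\alpha^2a^{-5/6})$.

For the third term, note that $\delta_i\le4\alpha tk/a$ since $e_i\le2k$. At most $(p+2)\alpha/a$ indices have $w_i\le\alpha/a$, and together they contribute at most $O(\alpha^2ptk/a^2)=O(\alpha^2/a)$. For the other indices, maximizing the quadratic in $e_i$ gives $\delta_i\le4k\alpha^2t^2/(a^2w_i)$. These $w_i$ are distinct integers between $\alpha/a$ and $2\alpha/k$, so their reciprocals sum to $O(\log a)$. Hence the third term is at most $O(\alpha^2a^{-5/6}\log a)$.

Altogether $m\le\big(1+O(a^{-1/3}\log a)\big)\alpha^2/\sqrt{8a}$. Taking square roots gives the required bound on $\alpha$.
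\end{proof}

We turn to the construction. As in \cite{ErSh}, identify a point $(x,y)$ having positive integer coordinates with the interval of integers $\{-x,\ldots,y\}$. Inclusion becomes the coordinatewise order, and union becomes the coordinatewise maximum. From now on, rows and columns are those of this grid, and both are called \emph{lines}.

Bar\'at et al.\ \cite{BFKKP} stack square grids of increasing sizes. We keep the idea that the family should widen as it goes up, but use a single kite-shaped region of one grid. We also need a sharp count of its degenerate subsets. The following lemma is in effect a bound on the cutwidth of a bipartite graph; see \cite{Klo} for related bounds in terms of graph degeneracy.

\begin{lem}\label{lem:grid}
If an $a$-degenerate set $D$ of grid points meets $v$ lines, then $|D|\le\kappa v/2$.
\end{lem}
\begin{proof}
Assume that $D$ is nonempty. For a column $x$ meeting $D$, let $\varphi(x)$ be the largest second coordinate of a point of $D$ whose first coordinate is at least $x$. List the rows meeting $D$ in decreasing order. Insert each column $x$ meeting $D$ into the gap just before row $\varphi(x)$, with the columns in one gap in increasing order. Since $\varphi$ is nonincreasing, all columns then appear in increasing order. If column $x$ precedes row $y$, then $y\le\varphi(x)$, so $(x,y)\le P$ for some $P\in D$.

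Number the positions in the list $1,\ldots,v$. The column of each $P\in D$ precedes its row, by $h_P\ge1$ positions say. Let $I_P$ be the interval of $h_P+1$ positions from this column to this row. Given a position, let $x$ be the last column at or before it and let $y$ be the first row at or after it. Every $P$ for which $I_P$ contains the position satisfies $P\le(x,y)$. All these points lie weakly below one point of $D$, so there are at most $a$ of them. Therefore
\begin{equation}\label{load}
\sum_{P\in D}(h_P+1)\le av.
\end{equation}

Color the positions of columns red and those of rows blue, and extend the coloring to all integers with period $v$. Let $u_h$ be the number of $i\in\{1,\ldots,v\}$ with $i$ red and $i+h$ blue. At most $u_h$ points of $D$ have $h_P=h$. Translation by $h$ permutes the residues modulo $v$, so the number of $i\in\{1,\ldots,v\}$ with $i$ blue and $i+h$ red is also $u_h$.

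Any $2r+1$ consecutive integers contain at most $r(r+1)$ pairs of different colors. Summing over the $v$ starting points in a period gives $\sum_{h=1}^{2r}2u_h(2r+1-h)\le r(r+1)v$. Hence
$$\sum_{P\in D}(2r+1-h_P)\le\frac{r(r+1)}2\,v.$$
Adding \eqref{load}, we obtain $(2r+2)|D|\le\big(a+\frac{r(r+1)}2\big)v=(r+1)\kappa v$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
For $a=2$ the bound follows from the formula for $g(m,2)$. For $a\ge3$ we prove the stronger inequality
\begin{equation}\label{upper}
g(m,a)\le\sqrt{2\kappa m}+4a.
\end{equation}
Here $2\le\kappa\le a$. Put $\lambda=1-2/\kappa$ and $n=\lceil\sqrt{\kappa m/2}+\kappa/2\rceil$, and let
$$K=\{(x,y):1\le x,y\le n,\ y\ge\lambda x,\ x\ge\lambda y\}.$$
For each $z\le n$, at least $2(1-\lambda)z-1$ points of $K$ have $\max\{x,y\}=z$. So $|K|\ge2n^2/\kappa-n\ge m$, and it suffices to bound the size of an $a$-union-free set $S\subseteq K$. We may assume that $|S|\ge a$.

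Let $x_0$ be the $a$th smallest first coordinate of a point of $S$, counted with multiplicity, and define $y_0$ in the same way for second coordinates. Let $S'$ be the set of points of $S$ with $x\ge x_0$ and $y\ge y_0$, so that $|S|\le|S'|+2a-2$. Let $D$ consist of the points $P\in S'$ for which at most $a$ points $P'\in S$ satisfy $P'\le P$. Then $D$ is $a$-degenerate. Let $v$ be the number of lines it meets.

Consider $P\in S'\setminus D$. Suppose that $S'$ has a smaller point in the row of $P$ and a smaller point in its column. Then $P$ is the union of these two points and any $a-2$ other smaller points of $S$, a contradiction. So $P$ is the least point of $S'$ on one of its lines, and that line therefore misses $D$. Different points $P$ give different lines, and $S'$ meets at most $2n+2-x_0-y_0$ lines. By Lemma \ref{lem:grid},
$$|S'|\le(2n+2-x_0-y_0-v)+|D|\le2n+2-x_0-y_0+(\kappa/2-1)v.$$

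We claim that $(\kappa/2-1)v\le x_0+y_0+\kappa-2$. This is clear if $\kappa=2$ or $D$ is empty, so assume otherwise. At least $a$ points of $S$ have $y\le y_0$, and hence $x\le y_0/\lambda$. A point of $K$ with $x>y_0/\lambda$ has $y>y_0$. It is thus strictly larger than all of these points, and is not in $D$. By symmetry, $D$ lies in the rectangle $[x_0,y_0/\lambda]\times[y_0,x_0/\lambda]$. Therefore
$$v\le(1/\lambda-1)(x_0+y_0)+2=\frac{x_0+y_0}{\kappa/2-1}+2,$$
as claimed. We conclude that $|S|\le2n+\kappa+2a-2\le\sqrt{2\kappa m}+2\kappa+2a$, which gives \eqref{upper}.
\end{proof}

\section{Small values of $a$ and $m$}

In this section we prove Theorems \ref{thm:fixed} and \ref{thm:range}. Both lower bounds use a rank function defined by ladders in place of chains. For a member $X$ of a family $\cG$, let the \emph{rank} $\rho(X)$ be the largest size of a ladder in $\cG$ which lies between some member of $\cG$ and $X$. The sets of rank $i$ form the \emph{$i$th level} of $\cG$, where $i\ge0$.

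\begin{lem}\label{lem:rank}
Every level is an antichain, and the union of any $j$ consecutive levels is $\binom{j+1}2$-degenerate.
\end{lem}
\begin{proof}
If $Y\subsetneq X$ are in $\cG$, then $\{X\}$ is the only rung of a ladder between $Y$ and $X$. So $\rho(X)>\rho(Y)$, and the levels are antichains. Suppose that $X$ contains $s\ge2$ sets $Y_1,\ldots,Y_s$ of rank $\rho(X)-d$. Then $\{Y_2,\ldots,Y_s\}$ is the only rung of a ladder between $Y_1$ and $X$. Hence $\rho(X)\ge\rho(Y_1)+s-1$, that is, $s\le d+1$. A member of the union of $j$ consecutive levels therefore contains at most $1+2+\cdots+j$ members of this union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
The upper bound follows from \eqref{upper}. For the lower bound, let $\cF$ and $\alpha$ be as in Section 2, and consider the levels of $\cF$. By Lemma \ref{lem:rank}, any $r$ consecutive levels have at most $\alpha$ sets in total.

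Let $X$ have rank $i$, and take a ladder of size $i$ between some $Y\in\cF$ and $X$. The other sets of rank $i$, if there are any, can be appended as one more rung. The members of the resulting ladder together with $Y$ form an $a$-union-free family. So a nonempty $i$th level has at most $\alpha-i$ sets.

Put $u=\lceil\alpha/r\rceil$. We use the first estimate for ranks below $\alpha-u$ and the second for the rest, and get
$$m\le\Big\lceil\frac{\alpha-u}r\Big\rceil\alpha+\binom{u+1}2=\frac{2r-1}{2r^2}\,\alpha^2+O(\alpha).$$
Letting $m\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Put $n=m-a$. We first prove the lower bound. Let $\cF$ and $\alpha$ be as before, and write $\alpha=a+x$. Let $\cB$ consist of the sets of $\cF$ which contain at most $a$ members of $\cF$, and let $\cG=\cF\setminus\cB$. The family $\cB$ is $a$-degenerate and includes the first $a$ sets of any linear extension of $\cF$. So $a\le|\cB|\le a+x$.

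In the same way, every $Y\in\cG$ contains $a$ members of $\cB$. By \eqref{obs}, these $a$ sets can be added to any ladder between $Y$ and another set to give an $a$-union-free family. Hence all ranks in $\cG$ are at most $x$.

Let $j=\big\lfloor\sqrt{\min\{a,x+1\}}\big\rfloor$, so that $\binom{j+1}2\le\min\{a,x+1\}$. By Lemma \ref{lem:rank}, any $j$ consecutive levels of $\cG$ together with any $a-\binom{j+1}2$ members of $\cB$ form an $a$-degenerate family. So these levels have at most $x+\binom{j+1}2\le2(x+1)$ sets in total. It follows that
$$n\le x+|\cG|\le x+2(x+1)\Big\lceil\frac{x+1}j\Big\rceil\le\frac{5(x+1)^2}j\le\frac{10(x+1)^2}{\sqrt{\min\{a,x+1\}}}.$$
Thus $x+1\ge\min\{(n/10)^{2/3},\ a^{1/4}(n/10)^{1/2}\}$.

We now prove the upper bound. If $n\ge a^{3/2}$, then the minimum in the theorem is $a^{1/4}n^{1/2}$. Since $m\le2n$ and $a\le a^{1/4}n^{1/2}$, the bound follows from Theorem \ref{thm:main}.

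If $n<a^{3/2}$, then the minimum is $n^{2/3}$, and we use the stacking construction of \cite{BFKKP} with different parameters. Let $w=\lceil n^{1/3}\rceil$. Let $\cB_0$ be any family of $a$ sets and let $\cB_1,\ldots,\cB_w$ be copies of the $w\times w$ grid, all on disjoint ground sets. Then add to each member of $\cB_i$ the ground sets of $\cB_0,\ldots,\cB_{i-1}$. Altogether we have $a+w^3\ge m$ sets.

Let $\cS$ be an $a$-union-free subfamily with at least $a$ members, and let $i$ be the first index for which $\cB_0\cup\cdots\cup\cB_i$ has at least $a$ members of $\cS$. This union has at most $a+w^2$ members of $\cS$. In a later grid, every member of $\cS$ contains at least $a$ others, so it must be the least member of $\cS$ in its row or in its column. Each later grid thus contributes at most $2w$ sets. Hence $|\cS|\le a+3w^2=a+O(n^{2/3})$.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{thm:main} determines the upper and lower limits of $g(m,a)/\sqrt m$ up to an additive error which vanishes as $a\to\infty$. It does not answer Problem \ref{prob} exactly for any single $a\ge3$, and we have not shown that the limit exists. Since $2\kappa\le\sqrt{8a+1}-1$, these limits fall short of $(8a)^{1/4}$ by at least a constant times $a^{-1/4}$. We do not know whether this is the true order of the second term.

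The first open case is $a=3$, where Theorem \ref{thm:fixed} gives the bounds $\sqrt{8/3}$ and $2$. Here the kite is the whole square grid, and the upper bound is already implicit in \cite{BFKKP}. It seems likely that $2$ is correct. One may ask more generally whether every family of $m$ sets has a subfamily of size $(2-o(1))\sqrt m$ in which every member is free.

As $a\to\infty$, our results give $g(m,a)\sim a$ for $a\le m=o(a^{3/2})$, and $g(m,a)\sim(8a)^{1/4}\sqrt m$ for $m/a^{3/2}\to\infty$. When $m/a^{3/2}$ tends to a positive constant, Theorem \ref{thm:range} shows that $g(m,a)-a$ has order $a$, but the asymptotic value of $g(m,a)/a$ remains open.

\end{document}
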